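# A short proof of the universal law for least singular values of random row submatrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wen, Häggblom and Yang determined the exponential rate of the smallest least singular value among the $(m+r)\times m$ row submatrices of a tall random matrix with i.i.d. subgaussian entries of bounded density. Their proof uses a local central limit theorem, a delocalization theorem for normals of random hyperplanes, and an operator-norm estimate. We give a short, self-contained proof that uses none of these. The main new step is to fix $m-2$ rows and cut their two-dimensional kernel into sectors of equal probability. The proof covers the same range of $r$, needs only second moments, and allows dependence within each row.

## 1. Introduction

Write $|\cdot|$ for the Euclidean norm and $P_E$ for the orthogonal projection onto a subspace $E$. A *plane* is a two-dimensional linear subspace. For a matrix $G$ with $m$ columns, let $\sigma(G)=\min_{|x|=1}|Gx|$. For $A\in\mathbb R^{N\times m}$, let $A_T$ be the submatrix with rows indexed by $T$, and put

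$$
M_r(A)=\min_{T\subset[N],\ |T|=m+r}\sigma(A_T).
$$

Throughout, $N=N_m$ and $r=r_m\ge0$ are integers, $k=r+1$, and

$$
N/m\to\gamma>1,\qquad k\log m=o(m). \tag{1}
$$

Let $h(\gamma)=\gamma\log\gamma-(\gamma-1)\log(\gamma-1)$. By Stirling's formula,

$$
\frac1m\log\binom{n}{n'}\to h(\beta)\qquad\text{if } n/m\to\beta>1 \text{ and } n'/m\to1. \tag{2}
$$

### Previous results

For Gaussian entries and $r=0$, Rademacher and Shu [7] proved exponential upper and lower bounds for $M_0$, with different rates. Shmalo [9] found the exact rate and extended the lower bound to entries of bounded density. Häggblom [4] refined the Gaussian result for $N=2m-1$. Yang, Wen and Shmalo [12] proved the matching upper bound for $r=0$ and subgaussian entries of bounded density. The most general result is the following.

**Theorem A** (Wen, Häggblom and Yang [11, Theorems 1.1 and 1.3, Corollary 6.7]). *Let $\xi$ be a centered, variance-one, subgaussian random variable with a bounded density. Assume (1), and let $A_m\in\mathbb R^{N\times m}$ have i.i.d. entries distributed as $\xi$. Then*

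$$
\frac km\log M_r(A_m)\longrightarrow-h(\gamma)
$$

*in probability, and almost surely on any common probability space.*

### What is new

We give an elementary proof of the following stronger statement.

**Theorem 1.** *Assume (1) and fix $D>0$. Let the rows of $A_m\in\mathbb R^{N\times m}$ be independent copies of a random vector $X\in\mathbb R^m$ such that*

- **(H1)** *$\mathbb E\langle X,u\rangle^2\le1$ for every unit vector $u$;*
- **(H2)** *for every subspace $E$ of dimension one or two, $P_EX$ has a density on $E$ bounded by $D$.*

*Then for every $\varepsilon>0$ there is $c>0$ such that, for all large $m$,*

$$
\mathbb P\left\{\left|\frac km\log M_r(A_m)+h(\gamma)\right|>\varepsilon\right\}\le e^{-cm}.
$$

*Theorem 1 implies Theorem A.* Independent, centered, variance-one coordinates satisfy (H1). If their densities are bounded by $K$, then every $d$-dimensional orthogonal projection has density at most $(CK)^d$, with $C$ absolute [8, Theorem 1.1]. This gives (H2). For completeness, the Appendix proves (H2) directly for the entries in Theorem A. Almost-sure convergence follows from the Borel–Cantelli lemma. ∎

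Thus subgaussianity can be deleted from Theorem A. Theorem 1 also applies to isotropic log-concave rows, whose one- and two-dimensional marginals have densities bounded by an absolute constant [5, Section 5]. When $k\to\infty$, our error probability improves the bound $Ce^{-cm}+ke^{-cm/k}$ of [11].

### The idea, and comparison with earlier proofs

The difficult half is the upper bound on $M_r$. The proofs in [9, 11, 12] fix $m-1$ rows, with unit normal $u$, and look for further rows nearly orthogonal to $u$. This requires

$$
\mathbb P\{|\langle X,u\rangle|\le s\}\ge cs
$$

for extremely small $s$. That inequality can fail, for example when $u=e_1$ and the density of $\xi$ vanishes near zero. The proofs in [11, 12] therefore show that many normals are delocalized, using a theorem of Nguyen and Vu [6]. They then group the coordinates into blocks and apply the density Berry–Esseen theorem of Bobkov and Götze [3].

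We stop one row earlier. The kernel of $m-2$ rows is a plane. If a disc in this plane is cut into $2q$ sectors of equal probability, then at least $q$ of the sectors are narrow, simply because their angles sum to $2\pi$. It suffices to find $k+1$ further rows that project into the same narrow sector. Having $q$ sectors to choose from compensates for the extra row, and no lower bound on a density is needed.

Two smaller changes shorten the rest of the proof. We use only row sets that are far apart, so there are no exceptional pairs to track through an iteration. We also replace the operator-norm estimate by successive projections.

Several ingredients are borrowed. Reserving a small fraction of the rows comes from [12], and filtering candidates one row at a time with the Paley–Zygmund inequality comes from [11]. The Gilbert–Varshamov choice of row sets was used in [7]. The successive projections are the randomized Kaczmarz iteration [10]. The maximal-determinant choice in Lemma 2 is the classical device behind Auerbach's lemma.

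In Sections 2–5, $X$ satisfies (H1) and (H2), $\mu$ is its law, and $m\ge3$. By (H2),

$$
\mathbb P\{|\langle X,u\rangle|\le s\}\le2Ds\qquad(|u|=1,\ s\ge0). \tag{3}
$$

In particular, $m$ independent copies of $X$ are almost surely linearly independent.

## 2. The lower bound

**Lemma 2.** *Let the rows of $G$ be $m-1+d$ independent copies of $X$, where $d\ge1$. Then for all $t>0$,*

$$
\mathbb P\{\sigma(G)\le t\}\le(2Dm^{3/2}t)^d.
$$

*Proof.* We may assume that the rows $X_i$ span $\mathbb R^m$. Suppose $|Gx|\le t$ for a unit vector $x$, and let $Y_i$ be the projection of $X_i$ onto $x^\perp$. Choose a set $S$ of $m-1$ indices maximizing $|\det(Y_i)_{i\in S}|$, computed in $x^\perp$.

By Cramer's rule, for each $j\notin S$ we have $Y_j=\sum_{i\in S}c_iY_i$ with all $|c_i|\le1$. The vector $X_j-\sum_{i\in S}c_iX_i$ is then a multiple of $x$, so its length is

$$
\Big|\langle X_j,x\rangle-\sum_{i\in S}c_i\langle X_i,x\rangle\Big|\le\sqrt m\,|Gx|\le\sqrt m\,t.
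$$

Thus all $d$ rows outside $S$ lie within distance $\sqrt m\,t$ of the hyperplane spanned by the rows in $S$.

For a fixed $S$, conditioning on its rows and using (3) bounds the probability of this event by $(2D\sqrt m\,t)^d$. There are $\binom{m-1+d}{d}\le m^d$ choices of $S$. ∎

Take $d=k$ and $t=e^{-(h(\gamma)+\varepsilon)m/k}$. A union bound, together with (1) and (2), gives

$$
\mathbb P\{M_r(A_m)\le t\}\le\binom N{m+r}(2Dm^{3/2}t)^k=e^{-\varepsilon m+o(m)}. \tag{4}
$$

This is one half of Theorem 1.

## 3. Three lemmas

The first lemma replaces both the local limit theorem and the delocalization theorem.

**Lemma 3 (narrow sectors).** *For every plane $E$ and integer $q\ge1$, there are disjoint Borel sets $W_1,\dots,W_q\subset\mathbb R^m$ and unit vectors $u_1,\dots,u_q\in E$ such that*

$$
\mu(W_i)=\frac1{4q},\qquad W_i\subset\{x:|\langle x,u_i\rangle|\le2\pi/q\}.
$$

*Proof.* The law of $P_EX$ has a density. Since $\mathbb E|P_EX|^2\le2$, it gives mass at least $1/2$ to the centered disc of radius $2$. Hence some centered disc of radius at most $2$ has mass exactly $1/2$.

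Cut this disc into $2q$ disjoint sectors, each of mass $1/(4q)$. Their angles sum to $2\pi$, so at least $q$ of them have angle at most $2\pi/q$. Let $W_1,\dots,W_q$ be the preimages under $P_E$ of $q$ such sectors. Let $u_i\in E$ be a unit normal to the bisector of the $i$th sector.

If $x\in W_i$, then $P_Ex$ has length at most $2$ and makes an angle at most $\pi/q$ with that bisector. Therefore $|\langle x,u_i\rangle|=|\langle P_Ex,u_i\rangle|\le2\pi/q$. ∎

The second lemma holds for any probability measure.

**Lemma 4 (many points in one set).** *Let $j,b\ge0$ be integers, and let $0<p\le1$ and $B>0$. Suppose that Borel sets $W_1,\dots,W_\ell$ satisfy*

$$
\ell\ge(2/p)^j,\qquad\mu(W_i)=p,\qquad\mu(W_i\cap W_{i'})\le Bp^2\quad(i\ne i').
$$

*Let $X_1,\dots,X_b$ be independent with law $\mu$, and put $\rho=1/(8(B+1))$. The probability that no $W_i$ contains at least $j$ of these points is at most $2^j(1-\rho)^b$.*

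*Proof.* We use induction on $b$, for all $j$ and all families at once. The claim is trivial if $b=0$ or $j=0$, so let $b,j\ge1$.

Let $Z$ be the number of indices $i$ with $X_1\in W_i$. Then $\mathbb EZ=\ell p\ge1$ and

$$
\mathbb EZ^2\le\ell p+B(\ell p)^2\le(B+1)(\ell p)^2.
$$

By the Paley–Zygmund inequality,

$$
\theta:=\mathbb P\{Z\ge\ell p/2\}\ge\frac{(\mathbb EZ)^2}{4\,\mathbb EZ^2}\ge2\rho.
$$

Condition on $X_1$ and apply the induction hypothesis to $X_2,\dots,X_b$ as follows. If $Z\ge\ell p/2$, use the $Z\ge(2/p)^{j-1}$ sets containing $X_1$, with $j-1$ in place of $j$. Otherwise use the whole family and the same $j$. The failure probability is therefore at most

$$
\big(\theta2^{j-1}+(1-\theta)2^j\big)(1-\rho)^{b-1}
=2^j(1-\theta/2)(1-\rho)^{b-1}\le2^j(1-\rho)^b.\qquad∎
$$

The third lemma will show that sectors from different kernels have small intersections. For a plane $E$ and a subspace $F$, put

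$$
s(E,F)=\min\{\operatorname{dist}(u,F):u\in E,\ |u|=1\}.
$$

**Lemma 5 (separation).** *For all $\delta,H>0$ there are $a,C>0$, depending only on $\delta,H,D$, with the following property. Let $E$ be a fixed plane, let $X_1,\dots,X_d$ be independent copies of $X$ with $d\ge\delta m$, and let $F=\{X_1,\dots,X_d\}^\perp$. Then*

$$
\mathbb P\{s(E,F)<a\}\le Ce^{-Hm}.
$$

*Proof.* Define $\eta,a>0$ by

$$
4(1+2D)\eta=e^{-2H/\delta},\qquad 4a^2=1-e^{-\eta^3\delta/2}.
$$

Fix a unit vector $v_0$, and let $v_i$ be the projection of $v_{i-1}$ onto $X_i^\perp$. Thus

$$
|v_i|^2=|v_{i-1}|^2-\langle X_i,v_{i-1}\rangle^2/|X_i|^2.
$$

Call step $i$ *slow* if $|v_i|^2>(1-\eta^3/m)|v_{i-1}|^2$. A slow step requires

$$
|X_i|^2>m/\eta\qquad\text{or}\qquad|\langle X_i,v_{i-1}\rangle|<\eta|v_{i-1}|.
$$

Since $\mathbb E|X|^2\le m$, Markov's inequality and (3) show that step $i$ is slow with conditional probability at most $(1+2D)\eta$, given $X_1,\dots,X_{i-1}$. By a union bound over sets of steps, the probability of at least $d/2$ slow steps is at most

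$$
2^d\big((1+2D)\eta\big)^{d/2}=e^{-Hd/\delta}\le e^{-Hm}.
$$

Outside this event, $|v_d|^2\le(1-\eta^3/m)^{d/2}\le1-4a^2$. Since $v_0-v_d$ lies in the span of the $X_i$, we have $P_Fv_0=P_Fv_d$, and so

$$
\operatorname{dist}(v_0,F)^2=1-|P_Fv_0|^2\ge1-|v_d|^2\ge4a^2.
$$

Apply this to $C=\lceil\pi/a\rceil$ equally spaced points $v_0$ on the unit circle of $E$. Every point of the circle is within distance $a$ of one of them. Hence $s(E,F)\ge a$ outside an event of probability at most $Ce^{-Hm}$. ∎

## 4. The upper bound

Write $A=A_m$ and $h=h(\gamma)$. We may assume $0<\varepsilon<h$, and we take $m$ large throughout. Fix $0<\delta<\min\{1/2,\gamma-1\}$ so small that

$$
h(\gamma-\delta)-2\delta\log\frac{e\gamma}{2\delta}>h-\frac\varepsilon4. \tag{5}
$$

Put $b=\lceil\delta m\rceil$ and $n=N-b$. Call the first $n$ rows of $A$ *base rows* and the last $b$ rows *reserved rows*.

**Step 1: many separated planes.** Choose a deterministic family $\mathcal F$ of $(m-2)$-subsets of $[n]$, maximal subject to $|T\setminus S|\ge b$ for all distinct $S,T\in\mathcal F$. By maximality, every $(m-2)$-subset of $[n]$ has symmetric difference of size less than $2b$ with some member of $\mathcal F$. Since $\sum_{i\le2b}\binom ni\le(en/(2b))^{2b}$, (2) and (5) give

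$$
L:=|\mathcal F|\ge\binom n{m-2}\Big(\frac{en}{2b}\Big)^{-2b}\ge e^{(h-\varepsilon/4)m}. \tag{6}
$$

Almost surely, $E_S=\ker A_S$ is a plane for every $S\in\mathcal F$. Given distinct $S,T\in\mathcal F$, condition on $A_S$ and apply Lemma 5, with $H=2\gamma$, to $E_S$ and the rows indexed by $T\setminus S$. The common kernel of these rows contains $E_T$. There are at most $4^N$ pairs $(S,T)$, so

$$
s(E_S,E_T)\ge a\qquad\text{for all distinct }S,T\in\mathcal F, \tag{7}
$$

except with probability at most $C4^Ne^{-2\gamma m}$.

From now on, fix base rows for which the $E_S$ are planes satisfying (7). The reserved rows remain independent with law $\mu$.

**Step 2: sectors.** Put

$$
q=\big\lceil e^{(h-\varepsilon/2)m/k}\big\rceil,\qquad p=\frac1{4q}.
$$

Apply Lemma 3 to each $E_S$. This gives $qL$ sets $W_{S,i}$ of measure $p$, with associated unit vectors $u_{S,i}\in E_S$.

Two sets from the same plane are disjoint. Consider two sets from different planes, with associated vectors $u$ and $v$. By (7), the angle between $u$ and $v$ has sine at least $a$. Hence the parallelogram

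$$
\{y\in\operatorname{span}(u,v):|\langle y,u\rangle|\le2\pi/q,\ |\langle y,v\rangle|\le2\pi/q\}
$$

has area at most $(4\pi/q)^2/a$. The intersection of the two sets projects into this parallelogram. By (H2), its measure is at most

$$
\frac{D(4\pi/q)^2}{a}=Bp^2,\qquad B:=\frac{256\pi^2D}{a}.
$$

The constant $B$ does not depend on $m$.

**Step 3: $k+1$ rows in one sector.** By (6) and $k=o(m)$,

$$
8^{k+1}q^k\le128^ke^{(h-\varepsilon/2)m}\le L.
$$

Thus $qL\ge(2/p)^{k+1}$, and Lemma 4 applies to the reserved rows with $j=k+1$. Except with probability at most $2^{k+1}(1-\rho)^b$, some $W_{S,i}$ contains $k+1$ reserved rows.

These rows and the $m-2$ rows indexed by $S$ form a submatrix $G$ with exactly $m+k-1=m+r$ rows. The unit vector $u_{S,i}$ is orthogonal to the rows indexed by $S$. Its inner product with each of the other $k+1$ rows is at most $2\pi/q$ in absolute value. Therefore

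$$
M_r(A)\le|Gu_{S,i}|\le\frac{2\pi\sqrt{k+1}}q\le e^{-(h-\varepsilon)m/k},
$$

where the last inequality uses $k\log m=o(m)$.

Integrating over the base rows, we obtain

$$
\mathbb P\big\{M_r(A)>e^{-(h-\varepsilon)m/k}\big\}\le C4^Ne^{-2\gamma m}+2^{k+1}e^{-\rho\delta m}.
$$

Both terms are exponentially small in $m$, because $\log4<2$ and $k=o(m)$. Together with (4), this proves Theorem 1. ∎

## 5. Phase retrieval

The phase-retrieval laws of [11] also hold under (H1) and (H2). The deduction follows [11], whose union bound over partitions goes back to [2].

Let $\Phi_A(x)$ be the vector of absolute values of the coordinates of $Ax$. Define the optimal lower Lipschitz constant and the condition number by

$$
\lambda(A)=\inf_{x\ne\pm y}\frac{|\Phi_A(x)-\Phi_A(y)|}{\min\{|x-y|,|x+y|\}},
\qquad\kappa(A)=\frac{\|A\|_{\mathrm{op}}}{\lambda(A)}.
$$

We use the formula of Balan and Wang [1, Theorem 4.3]:

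$$
\lambda(A)^2=\min_{J\subset[N]}\big(\sigma(A_J)^2+\sigma(A_{J^c})^2\big). \tag{8}
$$

**Corollary 6.** *In Theorem 1, let $N=2m-1+r$. Then*

$$
\frac km\log\lambda(A_m)\to-\log4,\qquad\frac km\log\kappa(A_m)\to\log4,
$$

*in probability, and almost surely on any common probability space.*

*Proof.* Here $\gamma=2$ and $h(2)=\log4$. Taking $|J^c|=m-1$ in (8) gives $\lambda(A_m)\le M_r(A_m)$, so Theorem 1 supplies the upper bound on $\lambda(A_m)$.

For the lower bound, let $t=e^{-(\log4+\varepsilon)m/k}$ and $\tau=2Dm^{3/2}t$. Then $\tau\le1$ for large $m$. Put $d_J=\max\{|J|-m+1,0\}$. By Lemma 2, $\mathbb P\{\sigma(A_J)\le t\}\le\tau^{d_J}$, the case $d_J=0$ being trivial. The blocks $A_J$ and $A_{J^c}$ are independent, and $d_J+d_{J^c}\ge k$. Hence (8) gives

$$
\mathbb P\{\lambda(A_m)\le t\}\le2^N\tau^k=e^{-\varepsilon m+o(m)}.
$$

Finally, $m^{-2}\le\|A_m\|_{\mathrm{op}}\le m^2$ except with probability $O(m^{-2})$. The first inequality follows from (3) applied to one entry, and the second from $\mathbb E\|A_m\|_{\mathrm{op}}^2\le Nm$. All the exceptional probabilities are summable, so (1) and the Borel–Cantelli lemma give both limits. ∎

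## Appendix. A direct proof of (H2) for i.i.d. coordinates

This is a special case of [8, Theorem 1.1]. We include a proof so that our derivation of Theorem A rests only on textbook facts. It follows the Fourier method of [8], which in dimension one is due to Ball and Nazarov.

Let $\xi_1,\dots,\xi_m$ be i.i.d. with variance one, density at most $K$, and characteristic function $\varphi$. Constants below depend only on their common law.

We have $|\varphi(t)|^2=1-t^2+o(t^2)$ near zero, $|\varphi(t)|<1$ for $t\ne0$, and $\varphi(t)\to0$ at infinity. Hence $|\varphi(t)|\le e^{-c\min\{t^2,1\}}$. Plancherel's theorem gives $\int|\varphi|^2\le2\pi K$. Splitting the integral at $|t|=1$, we get

$$
\int_{\mathbb R}|\varphi(t)|^{1/s^2}dt\le s\sqrt{\pi/c}+2\pi Ke^{-c(s^{-2}-2)}\le C_0s
\qquad(0<s\le1/\sqrt2). \tag{9}
$$

In orthonormal coordinates, a $d$-dimensional projection of $(\xi_1,\dots,\xi_m)$ is $Y=\sum_j\xi_jw_j$, where $w_j\in\mathbb R^d$ and $\sum_jw_jw_j^{\mathsf T}=I_d$. Discard the zero $w_j$, and put

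$$
F_j(z)=|\varphi(\langle w_j,z\rangle)|^{1/|w_j|^2}.
$$

The characteristic function $\psi$ of $Y$ satisfies $|\psi|=\prod_jF_j^{|w_j|^2}$. By Fourier inversion, a bound on $\int|\psi|$ bounds the density of $Y$.

*The case $d=1$.* If some $w_j^2>1/2$, conditioning on the other variables bounds the density by $\sqrt2K$. Otherwise the weighted AM–GM inequality and (9) give

$$
\int|\psi|\le\sum_jw_j^2\int F_j\le C_0.
$$

*The case $d=2$.* If some $|w_j|^2>1/2$, rotate so that $w_j$ lies on the first axis. The coordinate $Y_2$ does not involve $\xi_j$, and it has bounded density by the case $d=1$. Given all variables other than $\xi_j$, the coordinate $Y_1$ has density at most $\sqrt2K$. So $Y$ has bounded density.

Otherwise put $p_{ij}=\det(w_i,w_j)^2\le|w_i|^2|w_j|^2$. From $\sum_jw_jw_j^{\mathsf T}=I_2$ we get $\sum_jp_{ij}=|w_i|^2$ and $\sum_{i<j}p_{ij}=1$. Taking products and sums over the pairs $i<j$ with $p_{ij}>0$, AM–GM gives

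$$
|\psi|=\prod(F_iF_j)^{p_{ij}}\le\sum p_{ij}F_iF_j.
$$

A linear change of variables and (9) give $\int F_iF_j\le C_0^2|w_i||w_j|/\sqrt{p_{ij}}$. Therefore

$$
\int|\psi|\le C_0^2\sum_{i<j}|w_i|^2|w_j|^2\le2C_0^2.\qquad∎
$$

## References

1. R. Balan and Y. Wang, *Invertibility and robustness of phaseless reconstruction*, Appl. Comput. Harmon. Anal. 38 (2015), 469–488.
2. A. S. Bandeira, J. Cahill, D. G. Mixon and A. A. Nelson, *Saving phase: injectivity and stability for phase retrieval*, Appl. Comput. Harmon. Anal. 37 (2014), 106–125.
3. S. G. Bobkov and F. Götze, *Berry–Esseen bounds in local limit theorems*, Lith. Math. J. 65 (2025).
4. C. E. Häggblom, *Gaussian critical-threshold instability in real phase retrieval*, arXiv:2609.28198 (2026).
5. L. Lovász and S. Vempala, *The geometry of logconcave functions and sampling algorithms*, Random Structures Algorithms 30 (2007), 307–358.
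6. H. H. Nguyen and V. H. Vu, *Normal vector of a random hyperplane*, Int. Math. Res. Not. (2018), 1754–1778.
7. L. Rademacher and C. Shu, *The smoothed complexity of Frank–Wolfe methods via conditioning of random matrices and polytopes*, Math. Stat. Learn. 5 (2022); arXiv:2009.12685.
8. M. Rudelson and R. Vershynin, *Small ball probabilities for linear images of high-dimensional distributions*, Int. Math. Res. Not. (2015), 9594–9617; arXiv:1402.4492.
9. Y. Shmalo, *Extreme least singular values of Gaussian row submatrices and a phase retrieval stability problem*, arXiv:2607.06249 (2026).
10. T. Strohmer and R. Vershynin, *A randomized Kaczmarz algorithm with exponential convergence*, J. Fourier Anal. Appl. 15 (2009), 262–278.
11. S. Wen, C. E. Häggblom and X. Yang, *Universality of smallest singular values of random row submatrices and phase retrieval problems*, arXiv:2611.06736 (2026).
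12. X. Yang, S. Wen and Y. Shmalo, *Extreme least singular values of random row submatrices with bounded-density subgaussian entries*, arXiv:2608.07410 (2026).
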